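\documentclass[a4paper,11pt]{article}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[teo]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{\textsc{A direct proof of the splitting theorem\\ for the wild and tame kernels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $p$ be an odd prime, $o'_k$ the ring of $p$-integers of a number field $k$ and $i\geq 2$. Caputo and Movahhedi proved that the \'etale wild kernel is a direct summand of $H^2(o'_k,\zp(i))$ if the capitulation kernel in the cyclotomic tower is a direct summand and an eigenspace of the asymptotic codescent kernel for class groups vanishes. They assumed the conjectures of Gross and Leopoldt along the tower. We give a short proof, which consists in writing down a retraction. It needs neither conjecture and is valid for every integer $i\neq 1$.
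\end{abstract}

\section{Introduction and notations}

The tame kernel $K_2(o_k)$ of a number field $k$ contains the wild kernel $W\!K_2(k)$, the subgroup on which all Hilbert symbols vanish. For an odd prime $p$, Moore's reciprocity theorem describes the $p$-part of the quotient in terms of roots of unity. So, when the inclusion of the $p$-parts splits, the structure of either one determines that of the other.

By Tate's theorem \cite{Ta}, this is the case $i=2$ of a question in \'etale cohomology. For an integer $i$, set
$$H=H^2(o'_k,\zp(i)),\qquad W=\Sha^2(k,\zp(i))=\ker\Big(H\to\bigoplus_{v\mid p}H^2(k_v,\zp(i))\Big),$$
and ask whether $W$ is a direct summand of $H$. Caputo and Movahhedi \cite{CM} related this question to two invariants of the cyclotomic $\zp$-extensions $\bigcup k_n$ and $\bigcup K_n$ of $k$ and $K=k(\mu_p)$. The first is the capitulation kernel
$$C=\ker(H\to H_\infty),\qquad H_\infty=\varinjlim H^2(o'_{k_n},\zp(i)),$$
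where the maps are restrictions. The second is the asymptotic codescent kernel
$$\Psi(K_\infty)=\varinjlim\Psi(K_n),\qquad \Psi(K_n)=\ker\big((X'_{K_\infty})_{\Gamma_n}\to A'_{K_n}\big),$$
where $\Psi(K_n)\to\Psi(K_m)$ is multiplication by $\omega_m/\omega_n$ (the notations are listed below). Their main theorem \cite[Theorem 3.8]{CM} states that, for $i\geq2$, the inclusion $W\subseteq H$ splits under three hypotheses:
\begin{enumerate}
\item[(a)] the surjection $H\to H_\infty^{\Gamma}$ splits, that is, $C$ is a direct summand of $H$;
\item[(b)] $\Psi(K_\infty)(i-1)^\Delta=0$;
\item[(c)] every $K_n$ satisfies the conjectures of Gross and Leopoldt.
\end{enumerate}

The proof in \cite{CM}, which is the only one we know of, takes place on the dual side. It identifies the duals of $H_\infty$ and of the limit of the wild kernels with twisted eigenspaces of the $\Lambda$-torsion of two Galois groups, the $p$-ramified Iwasawa module and the Bertrandias--Payan module. It then uses a theorem of Le Floc'h, Movahhedi and Nguyen Quang Do \cite{LMN}, which realizes the Kummer dual of $\Psi(K_\infty)$ by means of the intersection of the Bertrandias--Payan field with the field generated by the $p$-power roots of the $p$-units. Finally it returns to $k$ by the descent theorem for wild and tame kernels. Hypothesis (c) enters in the first two steps.

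We shall prove that (a) and (b) suffice (Theorem \ref{main}), without any of these three steps. Write $H$ as a quotient $q:M\to H$ of an Iwasawa cohomology module, so that $W=q(X)$ for an eigenspace $X\subseteq M$ of $X'_{K_\infty}$. Hypothesis (b) gives at once $M=X+N$, where $N=M^{\Gamma_n}$ for some $n$. The intersection $X\cap N$ is finite because the class group of $K_n$ is, and so it maps into $C$. If $r:H\to C$ is a retraction, then
$$q(x+y)\longmapsto q(x)+r(q(y))\qquad(x\in X,\ y\in N)$$
is a retraction of $H$ onto $W$.

The material of Section \ref{background} is classical. Formula (\ref{psi}) is a form of Iwasawa's description of $A'_{K_n}$ \cite{Iw}; the resulting defects of descent and codescent are studied in depth in \cite{LMN} and \cite{Va}. Lemma \ref{easy} is an easy part of results of Schneider \cite{Sc} on $W$, and of Coates \cite{Co}, Nguyen Quang Do \cite{N} and Kolster and Movahhedi \cite{KM} on $C$. We include its proof, which for $C$ follows Iwasawa's treatment of capitulation (see also \cite[Theorem 3.1]{Li}). The plan of finding a complement at infinite level and bringing it down by (a) is that of \cite{CM}. The module $M$ is used in Section 4 of that paper for a different theorem, and the formula above plays the role of its Lemma 3.1. Our contribution is to read (b) directly in $M$, where it supplies both the complement and the finiteness that is needed.

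The proof of the main theorem is complete in Section \ref{descent}. In Sections \ref{codescent} and \ref{criterion} we show that the same setting quickly gives the other splitting theorems of \cite{CM}. The arguments for Theorems \ref{second} and \ref{third} are shortened forms of the original ones.

\subsection*{Notations}
Throughout, $p$ is odd, $i\neq1$ is an integer and $j=i-1$.

\medskip
\noindent
\begin{tabular}{lp{10cm}}
$o'_F$, $A'_F$ & the ring $o_F[1/p]$ of a number field $F$, and the $p$-part of its class group;\\
$K_\infty$, $\mathcal G$, $\kappa$ & $k(\mu_{p^\infty})$, its Galois group over $k$, and the cyclotomic character;\\
$\Gamma$, $\Delta$ & $\Gal(K_\infty/K)$ and $\Gal(K_\infty/k_\infty)$, so that $\mathcal G=\Gamma\times\Delta$;\\
$\gamma$, $\Lambda$ & a topological generator of $\Gamma$, and $\zp[\![\Gamma]\!]$;\\
$\Gamma_n$, $\omega_n$ & $\Gal(K_\infty/K_n)$ and $\gamma^{p^n}-1$;\\
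$X'_{K_\infty}$ & the inverse limit of the $A'_{K_n}$ under the norms;\\
$S$ & the finite set of $p$-adic primes of $K_\infty$;\\
$n_0$ & the least $n$ such that $K_\infty/K_n$ is totally ramified at every $p$-adic prime; thus $\Gamma_{n_0}$ acts trivially on $S$;\\
$Z^{[-j]}$ & the part of a $\zp[\Delta]$-module $Z$ on which $\Delta$ acts by $\kappa^{-j}$.
\end{tabular}

\section{Background}\label{background}

In this section we express $H$, $W$, $C$ and $\Psi(K_n)$ in terms of a single $\Lambda$-module. Three standard facts are used.

\begin{enumerate}
\item[(F1)] Let $E/F$ be a finite Galois extension of number fields, unramified outside $p\infty$. For $t\in\Z$ and $m\geq1$, corestriction gives an isomorphism of finite groups
$$H^2(o'_E,\Z/p^m(t))_{\Gal(E/F)}\cong H^2(o'_F,\Z/p^m(t)).$$
The same holds for the sums over $v\mid p$ of the local groups, compatibly with localization. This is because the $p$-cohomological dimensions are at most $2$ (see \cite[3.3.11, 7.1.8, 8.3.18, 8.3.20]{NSW}).

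\item[(F2)] Kummer theory and the description of the Brauer group give an exact sequence
$$0\to A'_F\to H^2(o'_F,\zp(1))\to\bigoplus_{v\mid p}H^2(F_v,\zp(1))=\bigoplus_{v\mid p}\zp\xrightarrow{\ \mathrm{sum}\ }\zp\to0$$
(see \cite[8.3.11]{NSW} or \cite[\S4]{Sc}). Corestriction induces the norm on class groups, and sends the basis vector of a prime to that of the prime below it.

\item[(F3)] The $\Lambda$-module $X'_{K_\infty}$ is finitely generated and torsion. For any such module $Z$, if $Z/\omega_nZ$ is finite then so is $Z^{\Gamma_n}$, since both conditions say that $\omega_n$ is prime to the characteristic polynomial of $Z$ (see \cite[Chapter 13]{Wa}).
\end{enumerate}

Set $\mathcal H=\varprojlim H^2(o'_{K_n},\zp(1))$. The inverse limit of (F2) is an exact sequence of compact $\mathcal G$-modules
\begin{equation}\label{limit}
0\to X'_{K_\infty}\to\mathcal H\xrightarrow{\ \lambda\ }\zp[S]\to\zp\to0.
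\end{equation}
Let $F$ be a finite extension of $k$ in $K_\infty$. Apply (F1) to $K_n/F$, with $K_n\supseteq F(\mu_{p^m})$, so that Tate twists can be taken out of the cohomology of $K_n$. Inverse limits of finite modules commute with coinvariants, so we obtain
\begin{equation}\label{control}
\begin{split}
H^2(o'_F,\zp(t))&=\mathcal H(t-1)_{\Gal(K_\infty/F)},\\
\textstyle\bigoplus_{v\mid p}H^2(F_v,\zp(t))&=\zp[S](t-1)_{\Gal(K_\infty/F)},
\end{split}
\end{equation}
and the localization map is induced by $\lambda$.

The order of $\Delta$ divides $p-1$, so the functor $Z\mapsto Z^{[-j]}$ is exact. Applied to (\ref{limit}), it gives an exact sequence of $\Lambda$-modules, which we write
\begin{equation}\label{basic}
0\to X\to M\xrightarrow{\ \lambda\ }P\to Q\to0.
\end{equation}
Here $P$ and $Q$ are free $\zp$-modules of finite rank on which $\Gamma_{n_0}$ acts trivially.

We use (\ref{control}) twice. For $F=K_n$ and $t=1$, it shows with (F2) that $X\to A'_{K_n}$ has kernel $X\cap\omega_nM$. Therefore
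\begin{equation}\label{psi}
\Psi(K_n)^{[-j]}=(X\cap\omega_nM)/\omega_nX,\qquad X/(X\cap\omega_nM)\ \text{ is finite}.
\end{equation}
Next take $F=k_n$ and $t=i$. For a $\mathcal G$-module $Z$, the group $Z(j)_\Delta$ is $Z^{[-j]}$, with $\gamma$ acting as $\sigma=\kappa(\gamma)^j\gamma$. So, if we put
$$\theta=\sigma-1,\qquad \nu_n=1+\sigma+\dots+\sigma^{p^n-1},$$
then
$$H=M/\theta M,\qquad H^2(o'_{k_n},\zp(i))=M/\nu_n\theta M,\qquad W=\ker(M/\theta M\to P/\theta P).$$
Restriction from $k$ to $k_n$ is multiplication by $\nu_n$, because $\mathrm{res}\circ\mathrm{cor}$ is the sum of the elements of $\Gal(k_n/k)$. Let $q:M\to H$ be the projection.

\begin{lemma}\label{easy}
We have $C\subseteq W=q(X)$, and $q(B)\subseteq C$ for every finite $\Lambda$-submodule $B$ of $M$.
\end{lemma}
\begin{proof}
For $n\geq n_0$, the element $\nu_n\theta$ acts on $P$ and $Q$ as the scalar $\kappa(\gamma)^{jp^n}-1$, which is nonzero since $j\neq0$. Hence $\theta$ and $\nu_n$ are injective on $P$ and $Q$.

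If $q(y)\in C$, then $\nu_ny\in\nu_n\theta M$ for some $n\geq n_0$. Applying $\lambda$ and cancelling $\nu_n$ gives $\lambda(y)\in\theta P$, so $q(y)\in W$.

Clearly $q(X)\subseteq W$. Conversely, suppose $\lambda(y)=\theta z$ with $z\in P$. The image of $z$ in $Q$ is killed by $\theta$, hence zero, so $z=\lambda(y')$ for some $y'\in M$. Then $y-\theta y'\in X$ and $q(y)\in q(X)$.

Finally, $\kappa(\gamma)\equiv1\pmod p$, so some $\sigma^{p^a}$ acts trivially on $B$. For $n\geq a$, the element $\nu_n$ acts on $B$ as $p^{n-a}\nu_a$, which is zero for large $n$.
\end{proof}

\section{The splitting via Galois descent}\label{descent}

We first translate the hypothesis on $\Psi(K_\infty)$.

\begin{lemma}\label{key}
Suppose that $\Psi(K_\infty)(j)^\Delta=0$. Then, for some $n$, the submodule $N=M^{\Gamma_n}$ satisfies $M=X+N$, and $X\cap N$ is finite.
\end{lemma}
\begin{proof}
The hypothesis says that $\varinjlim\Psi(K_n)^{[-j]}=0$. Choose $y_1,\dots,y_d\in M$ generating $M/X\subseteq P$ over $\zp$. Each $\omega_{n_0}y_s$ lies in $X$, so by (\ref{psi}) it defines a class in $\Psi(K_{n_0})^{[-j]}$. These $d$ classes all vanish in some $\Psi(K_n)^{[-j]}$, which means that $\omega_ny_s=\omega_nx_s$ with $x_s\in X$. Thus $y_s-x_s\in N$, and $M=X+N$.

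It follows that $\omega_nM=\omega_nX$. Hence $X/\omega_nX$ is finite by (\ref{psi}), and $X\cap N=X^{\Gamma_n}$ is finite by (F3).
\end{proof}

We can now prove the theorem of Caputo and Movahhedi, without hypothesis (c).

\begin{teo}\label{main}
Let $k$ be a number field, $p$ an odd prime and $i\neq1$ an integer. Suppose that
\begin{enumerate}
\item[(a)] the kernel $C$ of $H^2(o'_k,\zp(i))\to\varinjlim H^2(o'_{k_n},\zp(i))$ is a direct summand;
\item[(b)] $\Psi(K_\infty)(i-1)^\Delta=0$.
\end{enumerate}
Then $\Sha^2(k,\zp(i))$ is a direct summand of $H^2(o'_k,\zp(i))$.
\end{teo}
\begin{proof}
Let $r:H\to C$ be a retraction and let $N$ be as in Lemma \ref{key}. By Lemma \ref{easy} we have $q(X\cap N)\subseteq C$, so $q$ and $rq$ agree on $X\cap N$. Hence
$$\rho(x+y)=q(x)+r(q(y))\qquad(x\in X,\ y\in N)$$
is a well-defined homomorphism from $M$ to $q(X)+C=W$. It kills $\theta M=\theta X+\theta N$, because $q$ does. It therefore induces a homomorphism $H\to W$, which is the identity on $q(X)=W$.
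\end{proof}

\begin{remarks}
1) The proof of Lemma \ref{key} shows that (b) makes $X/\omega_nX$ finite for all large $n$, hence for all $n$. So the relevant eigenspace of Gross's conjecture is a consequence of (b).

2) If (b) holds and $X$ has no nonzero finite submodule, then $X\cap N=0$ and the formula for $\rho$ works with $r=0$. This is the case, singled out in the abstract of \cite{CM}, where the asymptotic kernels of descent and codescent for class groups both vanish.
\end{remarks}

\section{The splitting via Galois codescent}\label{codescent}

Any $\Gamma$-equivariant retraction $M\to X$ commutes with $\theta$, and so induces a retraction $H\to q(X)=W$. We construct one under the hypotheses of \cite[Theorem 4.4]{CM} and of \cite[Corollary 4.5]{CM}.

Set $I=M/X$, a free $\zp$-module of finite rank, and $A=(A'_K)^{[-j]}$. Let $a:X\to A$ be the natural map. The group $\Gamma$ acts on continuous $\zp$-linear maps by conjugation. The module $\tilde\oplus_{k,Iw}$ of \cite{CM} is $I(j)$, and twisting both arguments of $\Hom$ has no effect, so the map $\alpha$ below is the one considered there.

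\begin{teo}\label{second}
If the map $\alpha:\Hom(I,X)_\Gamma\to\Hom(I,A)_\Gamma$ induced by $a$ is injective, then $W\subseteq H$ splits.
\end{teo}
\begin{proof}
By (\ref{control}) and (F2), the group $M/\omega_0M$ contains $A$ with $\zp$-free quotient. Since $\Gamma$ acts trivially on this group, $a$ extends to an equivariant map $b:M\to A$. Choose a continuous $\zp$-linear retraction $f:M\to X$. The maps $(\gamma-1)f$ and $af-b$ vanish on $X$, so they are maps on $I$, and
$$a\circ\big((\gamma-1)f\big)=(\gamma-1)(af-b).$$
As $\alpha$ is injective, $(\gamma-1)f=(\gamma-1)g$ for some $g\in\Hom(I,X)$. Then $f-g$ is an equivariant retraction.
\end{proof}

The next statement can be proved without computing $\alpha$.

\begin{prop}
If $n_0=0$ and $\Psi(K)(j)^\Delta=0$, then $W\subseteq H$ splits.
\end{prop}
\begin{proof}
Since $n_0=0$, we have $\omega_0M\subseteq X$, and (\ref{psi}) gives $\omega_0M=\omega_0X$. So $M^\Gamma\to I$ is surjective. The image of any $\zp$-linear section is a $\Gamma$-stable complement of $X$ in $M$.
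\end{proof}

\section{The criterion using class groups}\label{criterion}

We end with \cite[Theorem 5.3]{CM}, whose strategy comes from \cite{Ca}. For $m\geq1$, let $E_m\subseteq K_\infty$ be the extension of $k$ cut out by the action of $\mathcal G$ on $\Z/p^m(j)$.

\begin{teo}\label{third}
The inclusion $W\subseteq H$ splits if and only if the natural map
$$\varphi_m:\big(X'_{K_\infty}/p^m(j)\big)_{\mathcal G}\to\big(A'_{E_m}/p^m(j)\big)_{\Gal(E_m/k)}$$
is injective for every $m\geq1$.
\end{teo}
\begin{proof}
Write $E=E_m$, $G=\Gal(E/k)$ and $R=\Z/p^m(j)$, and let $J$ be the kernel of the sum map in (F2) for $E$. As $J$ is $\zp$-free and $H^3$ vanishes, tensoring with $R$ gives an exact sequence
$$0\to A'_E\otimes R\to H^2(o'_E,\Z/p^m(i))\to J\otimes R\to0.$$
Since $G$ acts faithfully on $R$ and $p$ is odd, $R$ is cohomologically trivial \cite[9.1.4]{NSW}. Shapiro's lemma and the sequence $0\to J\otimes R\to\bigoplus_{v\mid p}R\to R\to0$ then give $H_1(G,J\otimes R)=0$. By (F1), the group $(A'_E\otimes R)_G$ therefore embeds in $H/p^m$.

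Since $\theta$ is injective on $P$, we have $X/\theta X\cong q(X)=W$, so the source of $\varphi_m$ is $W/p^m$. By transitivity of corestriction, $\varphi_m$ followed by the above embedding is the natural map $W/p^m\to H/p^m$. So all the $\varphi_m$ are injective exactly when $W$ is pure in the finitely generated $\zp$-module $H$, that is, when it is a direct summand.
\end{proof}

\end{document}
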